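\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathrm c}
\newcommand{\ee}{\mathrm e}

\title{Cutoff for restricted inversions of tournaments\\ and for the inversion walk on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-restricted inversion walk} moves between labelled tournaments on $[n]$ by reversing all arcs inside a uniformly random $k$-set. Ai asked for its mixing time when $k$ is fixed. We determine it for every $2\le k=o(n)$. In continuous time the walk has total-variation cutoff at
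$$
\max\left\{\frac{n^2\ln n}{2k(k-1)},\ \frac{\binom n2}{\log_2\binom nk}\right\}.
$$
There is thus a phase transition at $k\sim\ln^2n/\ln2$. Above it, the walk mixes asymptotically as early as any walk with the same number of generators could.

Our second result answers Ai's question about other digraphs. On the orientations of any graph, the unrestricted inversion walk satisfies $t_{\mix}(\eps)-t_{\mix}(1-\eps)\le3\log_2(1/\eps)+3$. It therefore has cutoff, with a bounded window, whenever its mixing time diverges.
\end{abstract}

\section{Introduction}

To \emph{invert} a set of vertices in a tournament is to reverse every arc that it spans. Alon, Powierski, Savery, Scott and Wilmer~\cite{APSSW} asked how long it takes to randomise a tournament on $[n]$ by inverting uniformly random sets. Ai~\cite{Ai} showed that this \emph{inversion walk} has cutoff at time $n-\sqrt{2n}+O(1)$, and identified the tournaments that can be reached by inverting only $k$-sets. That paper closes by asking for the mixing time and cutoff behaviour of the $k$-restricted walk for fixed $k$, and for an extension of cutoff to orientations of other graphs. We answer both questions, the first for all $k=o(n)$.

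Inversions of bounded or prescribed size have been studied from the extremal and algorithmic sides in \cite{Yuster,BJ,HRS}. To our knowledge, cutoff for the restricted walk was known only for $k=2$, where it is the walk on a hypercube~\cite{DGM}.

Let $W_{n,k}$ invert a uniformly random $k$-set at each point of a rate-one Poisson process. Continuous time removes the periodicity noted in \cite{Ai}. Write $d_{n,k}(t)$ for the total-variation distance at time $t$ from the uniform law on the reachable tournaments; it does not depend on the starting state. Throughout, $\log$ has base $2$. Put
$$
t_\cc:=\frac{n^2\ln n}{2k(k-1)},\qquad
t_\ee:=\frac{\binom n2}{\log\binom nk},\qquad
t_*:=\max\{t_\cc,t_\ee\}.
$$

\begin{theorem}\label{main}
Let $2\le k=k(n)=o(n)$ and fix $\eps\in(0,1)$. Then
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $d_{n,k}((1-\eps)t_*)\to1$;
\item $d_{n,k}((1+\eps)t_*)\to0$.
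\end{enumerate}
In particular,
$$
t_{\mix}(\eps)\sim
\begin{cases}
\dfrac{n^2\ln n}{2k(k-1)},& k\le\ln^2n/\ln2,\\[10pt]
\dfrac{n^2}{2k\log(n/k)},& k>\ln^2n/\ln2.
\end{cases}
$$
\end{theorem}

By \cite{CSC}, the lazy discrete-time walk then has cutoff at $2t_*$.

\begin{remark}
Before the coupon-collector time $t_\cc$, too many arcs retain their original direction. Before the entropic time $t_\ee$, there are too few sequences of steps to cover the state space. Cutoff at an entropic time is known for walks with \emph{random} generators \cite{HOT,Zhu}. Here the generators are explicit and satisfy many short relations. The unrestricted walk does not attain its entropic bound, which is about $n/2$.
\end{remark}

\begin{remark}
The $L^2$ method of \cite{Ai} cannot prove Theorem~\ref{main}. The stars with a given centre provide $2^{\Omega(n)}$ characters, each decaying at rate at most $2k/n$. Hence mixing in $L^2$ takes time $\Omega(n^2/k)$, which is much larger than $t_*$ once $k\gg\log n$.
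\end{remark}

Now let $F$ be any graph. The inversion walk on $F$ starts from an orientation of $F$ and, in discrete time, inverts uniformly random subsets of $V(F)$. Parallel edges are allowed and are reversed together. Let $d_F(t)$ be its distance from stationarity.

\begin{theorem}\label{general}
For every graph $F$ and all integers $t,c\ge0$ with $d_F(t)<1$,
$$
d_F(t+c)\le\frac{2^{\,1-c/2}}{\sqrt{1-d_F(t)}}.
$$
Consequently $t_{\mix}(\eps)-t_{\mix}(1-\eps)\le3\log(1/\eps)+3$ for $0<\eps<1/2$.
\end{theorem}

The main task is Theorem~\ref{main}(ii). Exposing the vertices one at a time shows that the entropy is nearly maximal at time $2t_\ee$. To remove the factor $2$, we observe that a random $k$-set is a random $k$-subset of a random small block, and that naming the block costs little entropy. Comparing the walk with its own copy inside the block improves any constant $\tau$ to $2\tau/(1+\tau)$, and iteration gives $1$. The comparison is expressed through the entropy of one edge given all the others, a quantity borrowed from the EXIT-function method of coding theory~\cite{KK}. We then convert the entropy estimate into total variation without losing a constant factor in time.

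Section~\ref{s:pre} fixes the encoding and collects entropy tools. Section~\ref{s:spec} contains the spectral estimates. Section~\ref{s:ent} locates the entropy threshold, and Section~\ref{s:point} turns it into pointwise bounds. Section~\ref{s:low} proves the lower bound and Section~\ref{s:proof} completes Theorem~\ref{main}. Theorem~\ref{general} is proved in Section~\ref{s:gen}, and Section~\ref{s:open} lists open problems.

\section{Preliminaries and group encoding}\label{s:pre}

Write $N=\binom n2$, $p=k/n$ and $\Lambda=\log\binom nk$. Until Section~\ref{s:gen} we assume $k\ge2$, $p\to0$ and $n$ large. Then $\Lambda\sim k\log(1/p)$, and
\begin{equation}\label{scales}
pt_\ee\log(1/p)\sim n/2,\qquad p^2t_*\ge\tfrac12\ln n,\qquad t_*\Lambda^2=O(n^3).
\end{equation}

A \emph{step} is the indicator vector $x\in\F_2^n$ of an inverted set. Let $G_t\in\F_2^N$ be the graph of arcs that have been reversed an odd number of times by time $t$. It is the sum of $(x_ux_v)_{u<v}$ over the steps so far. Its state space $H_k$ has codimension at most $n$ and contains every $4$-cycle \cite[Theorem~1.4]{Ai}. We also use the lifted walk $S_t$, the sum over the steps of
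$$
\big(1,\ (x_u)_u,\ (x_ux_v)_{u<v}\big).
$$

The \emph{deficiency} of an $\F_2^m$-valued variable $A$ given $B$ is $m-H(A\mid B)$. It obeys the chain rule, and it increases under further conditioning. Densities and $L^2$ norms are taken with respect to uniform probability measures.

For a law $\nu$ on an $\F_2$-vector space and a step law $\omega$ preserving its support, define the \emph{entropy production}
$$
I_\omega(\nu):=\E[\log\nu(g)-\log\nu(g+v)],\qquad g\sim\nu,\ v\sim\omega\text{ independent}.
$$
This is linear in $\omega$.

\begin{lemma}\label{production}
Along the rate-one walk with step law $\omega$ started from $\nu$, entropy is concave and non-decreasing, with initial derivative $I_\omega(\nu)$. Adding exactly $s$ independent steps raises the entropy by at most $sI_\omega(\nu)$.
\end{lemma}

\begin{proof}
The derivative is a direct calculation, and $H(g+v)\le-\E\log\nu(g+v)$ by Gibbs' inequality. The rest follows from the inequality $H(A+B+C)-H(A+B)\le H(A+C)-H(A)$ for independent variables~\cite{KV}.
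\end{proof}

The next lemma uses regularity of the logarithm of the heat kernel, as in \cite{Salez}.

\begin{lemma}\label{conc}
Let $t\ge1$, and let $A$ be a linear image of $S_t$, with law $\mu$. For $0\le y\le t\Lambda$,
$$
\Pr\big(|\log\mu(A)+H(A)|>y\big)\le2\exp\big(-y^2/(10t\Lambda^2)\big).
$$
\end{lemma}

\begin{proof}
The parities of the numbers of uses of the different steps are independent, each with odds $\tanh(t2^{-\Lambda})$. So adding a step changes $\log\mu(A)$ by at most $\log\coth(t2^{-\Lambda})\le2\Lambda$. If a function of a Poisson process with mean size $t$ changes by at most $L$ when a point is added, then each of its tails at distance $y$ from the mean is at most $\exp(-\frac y{2L}\ln(1+\frac y{tL}))$ \cite{Wu}. Take $L=2\Lambda$.
\end{proof}

For a density $f$, write $h^2(f)=\|\sqrt f-1\|_2^2$, a convex function of $f$. We need a version of the Hellinger chain rule (compare \cite{Jayram}).

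\begin{lemma}\label{chain}
Let $f_j$ be the conditional density of $A_j$ given $A_0,\dots,A_{j-1}$. If $\sum_j\E h^2(f_j)\to0$, then the total-variation distance of $(A_j)_j$ from uniform tends to $0$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. As soon as a partial sum of the $h^2(f_j)$ would exceed $\delta$, replace that density and all later ones by $1$. This changes the law by at most $\delta^{-1}\sum_j\E h^2(f_j)$. The uniform mean of $\sqrt{f_j}$ is $1-h^2(f_j)/2$. By backward induction, the modified law has Hellinger affinity at least $1-\delta/2$ with the uniform law, and so is within $\sqrt\delta$ of it.
\end{proof}

We expose $S_t$ vertex by vertex. For $1\le j\le n-1$, the \emph{past} $S_{<j}$ consists of the coordinates involving only $x_1,\dots,x_{j-1}$, including the constant coordinate. The \emph{link} $P_j$ consists of the coordinates $x_j$ and $x_ix_j$ with $i<j$, except that $x_1x_{n-1}$ is omitted from $P_{n-1}$.

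The constant coordinate and the links determine $S_t$ linearly. Indeed, on $k$-sets we have $x_n=k+\sum_{i<n}x_i$ in $\F_2$. Moreover,
$$
x_{n-1}\Big(k+1+\sum_{i\le n-2}x_i\Big)=x_{n-1}x_n=\binom{k-\sum_{i\le n-2}x_i}{2}\pmod 2,
$$
where the last sum is taken in the integers. The right side is a quadratic polynomial in $x_1,\dots,x_{n-2}$, so this identity recovers the omitted coordinate.

\section{Spectral estimates for one link}\label{s:spec}

Fix $j\le n-1$ and put $r=n-j+1\ge2$. Characters of $P_j$ are indexed by affine functions $\ell$ of $x_1,\dots,x_{j-1}$, with no $x_1$ term if $j=n-1$. If $a$ is the set of variables occurring in $\ell$, define
$$
L(\ell)=\min\{|a|,\,n-2-|a|\},\qquad \beta(\ell)=\E(-1)^{\ell(Y)},
$$
where $Y$ is a uniform $(k-1)$-subset of $[n]\setminus\{j,n\}$.

\begin{lemma}\label{bias}
Uniformly in $\ell$, with $L=L(\ell)$,
$$
|\beta(\ell)|\le\exp\Big(-(2-o(1))\frac{k-1}{n}\,L\Big(1-\frac L{n-2}\Big)\Big)\le e^{-pL/3}.
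$$
Hence $\sum_\ell|\beta(\ell)|^h\le4\exp(ne^{-ph/3})$ for every $h>0$.
\end{lemma}

\begin{proof}
The hypergeometric variable $|a\cap Y|$ is distributed as a sum of independent Bernoulli variables \cite{VM}, say with parameters $q_i$. Therefore
$$
|\beta(\ell)|=\prod_i|1-2q_i|\le\exp\Big(-2\sum_iq_i(1-q_i)\Big)=\exp(-2\Var|a\cap Y|).
$$
The variance equals $\frac{(k-1)(n-1-k)}{(n-2)^2(n-3)}L(n-2-L)$. Finally, at most $4\binom nL$ functions $\ell$ have a given value of $L$.
\end{proof}

Let $X$ be the list of the steps up to time $t$, restricted to $[j-1]$, and let $z$ list their $j$th coordinates. Given $X$, the entries of $z$ are independent. An entry equals $1$ with probability $\kappa/r\le k/r$, where $\kappa$ is the number of elements of that step outside $[j-1]$. Let $z'$ be a conditionally independent copy of $z$.

The two copies differ at a given step with conditional probability $2\kappa(r-\kappa)/r^2$. This is $2(1-1/r)$ times the conditional probability that the step contains $j$ but not $n$. So the entries of $X$ at which $z\ne z'$ form a Poisson process of independent copies of $Y\cap[j-1]$, with mean size $\theta t$, where
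$$
\theta=2\Big(1-\frac1r\Big)\frac{k(n-k)}{n(n-1)}\ge(1-o(1))p.
$$
In particular, if $\nu_X$ is the law of $P_j$ given $X$, its Fourier coefficients satisfy
\begin{equation}\label{fourier}
\E\,\widehat\nu_X(\ell)^2=\exp\big(-\theta t(1-\beta(\ell))\big).
\end{equation}

Exceptionally small numbers of differences make \eqref{fourier} lose a factor $\log(1/p)$. The following truncated form of the leftover hash argument~\cite{ILL} recovers it.

\begin{lemma}\label{hash}
Suppose $r\ge2k$ and $0<\eta\le1/4$. Let $P$ consist of $m$ coordinates of $P_j$ at time $t$. Let $w\in\F_2^m$ be independent of the steps, with all atoms at most $2^{\Delta-m}$. The deficiency of $w+P$ given $X$ is at most
$$
\big(\Delta+pt-(1-2\eta)pt\log(r/k)\big)_++O\big(1+ne^{-\eta^2p^2t/3}\big).
$$
\end{lemma}

\begin{proof}
The event $\mathcal Z=\{|z|\ge(1-\eta)pt\}$ fails with probability at most $e^{-\eta^2pt/2}$. We may assume this is at most $1/2$, as otherwise the claim is trivial. Use primes for conditionally independent copies given $X$, and put
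$$
Q=2^m\Pr(\mathcal Z,\ \mathcal Z',\ w+P=w'+P').
$$
Split according to $h=|z+z'|$. For $h>\eta pt$, discard $\mathcal Z$ and $\mathcal Z'$. Conditioning on $h$ and expanding in characters bounds this part of $Q$ by
$$
\max_{h>\eta pt}\sum_\ell|\beta(\ell)|^h\le4\exp(ne^{-\eta p^2t/3}).
$$
For $h\le\eta pt$, fix $\lceil(1-\eta)pt\rceil$ ones of $z$. The vector $z'$ must contain at least $(1-2\eta)pt$ of them. This part of $Q$ is therefore at most $2^{\Delta+pt+1}(k/r)^{(1-2\eta)pt}$.

By Jensen's inequality, the deficiency given $X$, under the law conditioned on $\mathcal Z$, is at most $\log(Q/\Pr(\mathcal Z)^2)$. The complement of $\mathcal Z$ contributes at most $n\Pr(\mathcal Z^c)$.
\end{proof}

\section{The entropy threshold}\label{s:ent}

Call a sequence of pairs $(n,k)$ \emph{admissible} if $p\to0$ and $k/\log(1/p)\to\infty$. Then $p^2t_\ee\to\infty$. Write $G_t[j]$ for the subgraph induced on $[j]$, and set
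$$
D_j(t)=\binom j2-H(G_t[j]),\qquad J_j(t)=D_{j+1}(t)-D_j(t),\qquad I_j(t)=-D_j'(t).
$$
Thus $J_j\in[0,j]$ is the deficiency of the edges from $j+1$ to $[j]$, given $G_t[j]$. Also $I_j$ is an entropy production, and is non-increasing in $t$.

Let $\psi_j(t)\in[0,1]$ be the deficiency of one edge of $G_t[j]$ given all its other edges, with $\psi_j=0$ for $j<2$. By symmetry the choice of edge is immaterial, and $\psi_j$ is non-decreasing in $j$.

\begin{proposition}\label{entropy}
Along every admissible sequence, $D_n((1+\eps)t_\ee)=o(n^2)$ for each fixed $\eps>0$.
\end{proposition}

Call $\tau>0$ \emph{good} if $\max_{j\le n}D_j(\tau jt_\ee/n)=o(n^2)$ along every admissible sequence. We bound $J_j$ from above and $I_j$ from below, both in terms of $\psi$.

\begin{lemma}\label{vertex}
Fix $\eps>0$ and an admissible sequence. Uniformly for $\eps n\le j\le(1-\eps)n$ and $\eps t_\ee\le t\le3t_\ee$,
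$$
J_j(t)\le(j-t\Lambda/n)_+\,\psi_{j+1}(t)+o(n).
$$
In particular, $2$ is good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{hash} to the first $m=\min\{j,\lfloor t\Lambda/n\rfloor\}$ edges from $j+1$ to $[j]$, with $w=0$ and $\Delta=m$. Here $pt\log(r/k)\sim t\Lambda/n$, so their deficiency is $O(\eta n)+o(n)$ for every fixed $\eta$. Each remaining edge has deficiency at most $\psi_{j+1}(t)$ given $G_t[j]$ and the earlier edges. This proves the inequality.

At time $2jt_\ee/n$, it gives $J_i=o(n)$ for all $i<j$ with $\eps n\le i\le(1-\eps)n$. The other $i$ contribute at most $2\eps n^2$ to $D_j$, and $\eps$ is arbitrary.
\end{proof}

\begin{lemma}\label{block}
Let $\tau$ be good and fix $\eps>0$. Let $b\le n$ be such that $(b,k)$ is an admissible sequence. Uniformly for $\eps n\le j\le n$ and $t>0$,
$$
I_j(t)\ge\big(\psi_{j-b}(t)-o(1)\big)\frac{j}{\tau n}\log\binom bk.
$$
\end{lemma}

\begin{proof}
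Let $B$ be a uniform $b$-subset of $[n]$, and put $b'=|B\cap[j]|$. A uniform $k$-subset of $B$ is a uniform $k$-subset of $[n]$. By linearity, $I_j(t)$ is the average over $B$ of the entropy production $I_B$ obtained when only subsets of $B$ are used as steps.

Fix $B$. Split $G_t[j]$ into the edges $G^{\rm in}$ inside $B$ and the remaining edges $G^{\rm out}$. Expose $G^{\rm in}$ one edge at a time after $G^{\rm out}$. When $uv$ is exposed, all other edges on $([j]\setminus B)\cup\{u,v\}$ are known. Hence
$$
H(G_t[j])\le H(G^{\rm out})+\binom{b'}2\big(1-\psi_{j-b}(t)\big).
$$

Now run the walk inside $B$ for an additional time $s$. It does not change $G^{\rm out}$. The resulting entropy is therefore at least $H(G^{\rm out})+\binom{b'}2-D^{(b)}_{b'}(s)$, where $D^{(b)}$ refers to the walk $W_{b,k}$. Lemma~\ref{production} gives
$$
sI_B\ge\binom{b'}2\psi_{j-b}(t)-D^{(b)}_{b'}(s).
$$
Take $s=\tau(j/n)\binom b2/\log\binom bk$. We have $\E|b'-bj/n|=o(b)$, and $D^{(b)}_i$ changes by at most $b$ when $i$ changes by one. Since $\tau$ is good, $\E D^{(b)}_{b'}(s)=o(b^2)$. Averaging over $B$ and dividing by $s$ proves the lemma.
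\end{proof}

\begin{proof}[Proof of Proposition~\ref{entropy}]
Suppose $\tau\in(1,2]$ is good. We show that $\tau'=2\tau/(1+\tau)$ is good. Starting from $2$, these values decrease to $1$, which proves the proposition.

Fix a small $\eps>0$ and let $b=\lceil n/\log(1/p)\rceil$. Then $(b,k)$ is admissible, $b=o(n)$, and $\log\binom bk\sim\Lambda$. For an offset $\xi\in[0,\eps t_\ee]$, put $t_j=\tau'jt_\ee/n+\xi$. Monotonicity of $I_j$ gives
$$
D_{j+1}(t_{j+1})-D_j(t_j)\le J_j(t_{j+1})-\frac{\tau't_\ee}{n}I_j(t_{j+1}).
$$
For $\eps n\le j\le(1-\eps)n$, Lemmas~\ref{vertex} and~\ref{block} bound the right side by
$$
\Big(1-\frac{\tau'}2\Big)j\,\psi_{j+1}(t_{j+1})-\frac{\tau'}{2\tau}\,j\,\psi_{j-b}(t_{j+1})+o(n).
$$
Both coefficients of $j$ equal $1/(1+\tau)$. So this is at most $n(\psi_{j+1}-\psi_{j-b})(t_{j+1})+o(n)$. For the other values of $j$, the increment is at most $n$.

At each fixed time, $\sum_{j<n}(\psi_{j+1}-\psi_{j-b})\le b+1$ by telescoping. Therefore
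$$
\frac1{\eps t_\ee}\int_0^{\eps t_\ee}\sum_{j<n}(\psi_{j+1}-\psi_{j-b})(t_{j+1})\,d\xi
\le\frac1{\eps t_\ee}\int_0^{3t_\ee}(b+1)\,dt=o(n).
$$
Some $\xi$ thus satisfies $D_j(t_j)\le3\eps n^2$ for all $j$. Removing the offset increases $D_j$ by at most $H(G_\xi)\le\xi\Lambda+O(\log n)\le\eps n^2$. As $\eps$ is arbitrary, $\tau'$ is good.
\end{proof}

\section{From entropy to pointwise bounds}\label{s:point}

We return to arbitrary $k\ge2$ with $p\to0$, and fix $\eps\in(0,1)$. The first step improves the error term in Proposition~\ref{entropy}.

\begin{proposition}\label{power}
There is $c=c(\eps)\in(0,1/4)$ such that $D_n((1+3\eps)t_*)\le p^cn^2$ for large $n$.
\end{proposition}

\begin{proof}
Put
$$
t=(1+2\eps)t_*,\qquad b=\lceil np^{1/4}\rceil,\qquad \Delta=\frac{\eps n}6\cdot\frac{t_*}{t_\ee}.
$$
Fix $j\le n-2b$. Call a vertex $v>j$ \emph{exceptional} if its vector of edges to $[j]$ at time $t$ has conditional probability greater than $2^{\Delta-j}$ given $G_t[j]$. Let $q$ be the probability that a given $v$ is exceptional. We claim that $q=O(p^{1/4})$, uniformly in $j$.

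If $\Delta\ge n$, then $q=0$. Otherwise $t_*=O(t_\ee)$, and \eqref{scales} shows that the sequence is admissible. Proposition~\ref{entropy} and concavity give $I_n(t)=o(\Lambda)$. Since $\log\binom bk\sim\frac34\Lambda$, Lemma~\ref{block} gives $\psi_{n-b}(t)=o(1)$. Hence $J_i(t)\le i\psi_{i+1}(t)=o(n)$ for all $i<n-b$.

Let $h=\lceil np^{1/2}\rceil$. Let $U$ be the logarithm of the conditional density of $G_t[j+h]$ given $G_t[j]$, evaluated at the observed graph. Then $\E U=\sum_{i=j}^{j+h-1}J_i(t)=o(nh)$. Applying Lemma~\ref{conc} to both graphs gives
$$
\Pr(U>\Delta h/2)\le4\exp(-c_1h^2/\Lambda)
$$
for some $c_1=c_1(\eps)>0$.

If $j+1,\dots,j+h$ are all exceptional, the new edges lie in a set of density at most $2^{-\Delta h}$ determined by $G_t[j]$. The probability that this happens with $U\le\Delta h/2$ is at most $2^{-\Delta h/2}$. So all $h$ vertices are exceptional with probability at most $5\exp(-c_1h^2/\Lambda)$.

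On the other hand, the vertices after $j$ are exchangeable. Conditioning on the number of exceptional ones and applying Jensen's inequality bounds the same probability below by $(q-h/(n-j))_+^h$. Since $h/\Lambda\ge p^{-1/3}$, taking $h$th roots proves the claim.

Now run the walk for a further time $\eps t_*$. Condition on $G_t[j]$ and on $j+1$ not being exceptional. This raises the bound $\Delta$ by $\log(1/\Pr(j+1\text{ not exceptional}\mid G_t[j]))$, which contributes at most $1$ on average. Apply Lemma~\ref{hash} to the new steps, with $\eta=1/4$. Here $\log(r/k)\ge\frac34\log(1/p)$, and \eqref{scales} gives
$$
p\eps t_*\big(\tfrac38\log(1/p)-1\big)\ge\Delta.
$$
It follows that
$$
J_j((1+3\eps)t_*)\le qn+O(1+n^{1-\eps/96}).
$$
Sum over $j\le n-2b$, bound each of the other terms by $n$, and use $1/n\le p$.
\end{proof}

We next show that each link has a bounded conditional density, apart from events whose probabilities are summable over all links. The idea is to let a later vertex stand in for $j$: exchanging the two in some steps changes the link but preserves the past.

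\begin{proposition}\label{flat}
Fix $\delta>0$. At time $(1+6\eps)t_*$, let $\lambda_j$ be the conditional density of $P_j$ given $S_{<j}$. There is $\zeta=\zeta(n)\to0$ such that, for all $1\le j\le n-1$,
$$
q_j:=\Pr\big(\lambda_j(P_j)>2^{\delta pt_*}\big)\le\zeta^{\,n-j}+4n^{-3}.
$$
\end{proposition}

\begin{proof}
With $c$ as in Proposition~\ref{power}, put
$$
\zeta=p^{c/4},\qquad s=\big\lceil p^{-1}\sqrt{\log(1/p)}\,\big\rceil,\qquad \Delta=\delta pt_*/2,\qquad R=\lceil3\log n\rceil+1.
$$
Let $u_i=(1+4\eps+i\eps/R)t_*$ for $0\le i\le R$. Let $Z_v$ be the contribution to $S$ of $s$ independent steps, each conditioned to contain $v$.

\medskip\noindent\textbf{Step 1: a time at which $Z_v$ is hard to detect.}
We construct decreasing events $E_i$, invariant under relabelling, with $E_i$ determined by the walk up to time $u_{i-1}$. Start with the sure event $E_1$.

Suppose $\Pr(E_i)\ge n^{-3}$. Let $\nu_i$ be the law of $S_{u_i}$ given $E_i$. For $u=u_{i-1}$ and $u=u_i$,
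\begin{equation}\label{conditioned}
H(S_u\mid E_i)=H(S_u)+O(n^{3/2}\log n).
\end{equation}
Indeed, if $\mu$ is the law of $S_u$, the left side is $\E[-\log\mu(S_u)\mid E_i]$ minus a relative entropy of at most $3\log n$. Now use Lemma~\ref{conc} with $y=n^{3/2}\log n$. The tail is negligible by Cauchy--Schwarz, since $\E(\log\mu(S_u))^2=O(n^4)$.

Proposition~\ref{power} and concavity show that $H(S_u)$ has derivative $O(p^cn^2/t_*)$ for $u\ge u_0$. By \eqref{conditioned} and concavity again, the entropy production of $\nu_i$ satisfies the same bound. The step law is the average over $v$ of the step laws conditioned to contain $v$. By symmetry and linearity, all these have the same entropy production at $\nu_i$.

Let $\nu_{i,v}$ be the law of $g+Z_v$ for $g\sim\nu_i$ independent of $Z_v$, and define
$$
\iota_v=\log\frac{\nu_i(g)}{\nu_{i,v}(g+Z_v)}.
$$
Lemma~\ref{production} and \eqref{scales} give
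$$
\E\iota_v=H(\nu_{i,v})-H(\nu_i)=O\big(p^c\log^{5/2}(1/p)\,pt_*\big).
$$
Also $\E2^{-\iota_v}\le1$, so $\E(\iota_v)_+\le\E\iota_v+2$. Markov's inequality yields $\Pr(\iota_v>\Delta)\le\zeta^3$.

Call $v$ \emph{unusable} at $g$ if $\Pr(\iota_v>\Delta\mid g)>\zeta$. Each vertex is unusable with probability at most $\zeta^2$. Let $E_{i+1}\subseteq E_i$ be the event that more than $\zeta n$ vertices are unusable at $S_{u_i}$. Then $\Pr(E_{i+1})\le\zeta\Pr(E_i)\le\Pr(E_i)/2$.

Within $R$ rounds we reach an event of probability less than $n^{-3}$, and we stop. On $E_i\setminus E_{i+1}$, the set of unusable vertices is exchangeable and has size at most $\zeta n$. It contains all of $j+1,\dots,n$ with conditional probability at most $\zeta^{n-j}$. Thus, except with probability $\zeta^{n-j}+n^{-3}$, there are a round $i$ and a vertex $v>j$ such that $E_i$ holds and $v$ is usable at $S_{u_i}$.

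\medskip\noindent\textbf{Step 2: exchanging $j$ and $v$.}
Put $K=\lfloor\eps pt_*/(2s)\rfloor$. Except with probability $n^{-3}$, at least $Ks$ steps containing $j$ arrive between $u_R$ and $(1+6\eps)t_*$. Divide the first $Ks$ of them into $K$ batches of size $s$. Applying the transposition $(j\,v)$ to a batch produces a copy of $Z_v$.

For a round $i$, a vertex $v>j$ and a batch $a$, let $\mathcal E_{i,v,a}$ be the event that:
\begin{itemize}
\item $E_i$ holds and the $K$ batches exist;
\item $\iota_v\le\Delta$ for $S_{u_i}$ and the transposed batch;
\item at least $s/2$ steps of the batch avoid $v$.
\end{itemize}
Given $i$ and $v$ from Step~1, the batches fail these conditions independently, each with probability at most $\zeta+2^sp^{s/2}\le2\zeta$. By \eqref{scales}, $K=\Omega(\log n/\sqrt{\log(1/p)})$, so $(2\zeta)^K\le n^{-3}$. The union $\mathcal E$ of the events $\mathcal E_{i,v,a}$ therefore has probability at least $1-\zeta^{n-j}-3n^{-3}$.

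\medskip\noindent\textbf{Step 3: bounding the density.}
Let $m$ be the number of coordinates of $P_j$. For an event $\mathcal A$, define at time $(1+6\eps)t_*$
$$
\Gamma(\mathcal A)=2^m\sum_g\max_w\Pr(\mathcal A,\ S_{<j}=g,\ P_j=w).
$$
This is subadditive in $\mathcal A$. Adding an increment that is independent of the state on $\mathcal A$ cannot increase it. So in bounding $\Gamma(\mathcal E_{i,v,a})$, we may replace the final state by $S_{u_i}$ plus batch $a$.

Let $S^\dagger$ be $S_{u_i}$ plus the transposed batch. For every state $y$ and every possible batch $\xi$, the condition $\iota_v\le\Delta$ gives
\begin{equation}\label{masked}
\Pr(\mathcal E_{i,v,a},\ S^\dagger=y,\ \text{batch}=\xi)\le2^\Delta\,\nu_{i,v}(y)\Pr(\xi).
\end{equation}
The original and transposed batches produce the same past. The links they produce differ by the contribution $\Sigma$ of the steps that avoid $v$. Given which steps these are, their restrictions to $[j-1]$ are independent copies of $Y\cap[j-1]$. If there are at least $s/2$ of them, Fourier inversion bounds every atom of $\Sigma$ by $2^{-m}\sum_\ell|\beta(\ell)|^{s/2}$.

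Sum \eqref{masked} over the $y$ with a given past and over the batches producing the required $\Sigma$. By Lemma~\ref{bias},
$$
\Gamma(\mathcal E_{i,v,a})\le2^\Delta\cdot4\exp(ne^{-ps/6})=2^{\Delta+o(pt_*)}.
$$
There are polynomially many triples $(i,v,a)$, so $\Gamma(\mathcal E)\le2^{\Delta+o(pt_*)}$. For each past, at most $2^{m-2\Delta}$ links have density above $2^{2\Delta}$. Hence
$$
q_j\le\Pr(\mathcal E^c)+2^{-2\Delta}\Gamma(\mathcal E)\le\zeta^{n-j}+4n^{-3}.\qedhere
$$
\end{proof}

\section{Lower tail: entropy and uncovered arcs}\label{s:low}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Suppose first that $t_*=t_\ee$. At time $(1-\eps)t_\ee$, with high probability at most $(1-\eps/2)t_\ee$ steps have occurred. These reach at most $2^{(1-\eps/2)N+1}$ states, whereas $|H_k|\ge2^{N-n}$.

Suppose instead that $t_*=t_\cc$. Then $k=O(\log^2n)$. Let $t=(1-\eps)t_\cc$ and $V=\sum_e(-1)^{G_t(e)}$. A step contains a given edge with probability $\alpha=k(k-1)/(n(n-1))$, and two given edges with probability at most $\alpha p$. With $\lambda=e^{-2\alpha t}$,
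$$
\E V=N\lambda,\qquad \Var V\le N+N^2\lambda^2(e^{4\alpha pt}-1)=o(N^2\lambda^2),
$$
because $N\lambda^2\to\infty$ and $\alpha pt=O(p\log n)\to0$.

Since $H_k$ contains all $4$-cycles, its edge coordinates are uniform and pairwise independent at stationarity. There $V$ has mean $0$ and variance $N$. By Chebyshev's inequality, the event $V\ge N\lambda/2$ separates the two laws.
\end{proof}

\section{Proof of the cutoff theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Let $t_1=(1+6\eps)t_*$ and $t_2=\eps t_*$. We show that at time $t_1+t_2$ the constant coordinate and the links are jointly close to uniform. This suffices. They determine $G_{t_1+t_2}$ linearly, so it is then close to uniform on a subgroup, which must be its support $H_k$.

The constant coordinate has bias $e^{-2(t_1+t_2)}=o(1)$. Let $f_j$ be the conditional density of $P_j$ given its past, and recall that $r=n-j+1$. Take $q_j$ from Proposition~\ref{flat} with $\delta=\eps/7$. We prove
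\begin{equation}\label{goal}
\E h^2(f_j)=O\big(q_j+n^{1-2(1+\eps)(1-1/r)}+n^{-3}\big).
\end{equation}
The middle term is at most $n^{-\eps}$ for all $r\ge2$, and at most $n^{-1-\eps}$ for all but boundedly many $r$. Thus \eqref{goal} sums to $o(1)$, and Lemma~\ref{chain} finishes the proof.

\medskip\noindent\textbf{Truncation.}
Let $\lambda$ be the conditional density of the link given the past at time $t_1$. Write $\lambda=\lambda^0+\kappa$, where $\kappa$ is the part on which $\lambda>2^{\delta pt_*}$. The mass $q$ of $\kappa$ satisfies $\E q=q_j$.

Condition also on the restrictions $X$ to $[j-1]$ of the steps after time $t_1$. The final link then has density $\lambda*\nu_X$. For $f_0,f_1\ge0$ we have $(\sqrt{f_0+f_1}-1)^2\le2f_1+2(f_0-1)^2$. By convexity of $h^2$ and \eqref{fourier},
\begin{equation}\label{truncated}
\E h^2(f_j)\le4q_j+2\,\E\sum_{\ell\ne0}\widehat{\lambda^0}(\ell)^2e^{-\theta t_2(1-\beta(\ell))}.
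\end{equation}
Lemma~\ref{bias} gives $1-\beta(\ell)\ge\frac16\min\{pL(\ell),1\}$. Therefore
$$
e^{-\theta t_2(1-\beta(\ell))}\le\rho^{L(\ell)}+e^{-pt_2/7},\qquad \rho:=e^{-p^2t_2/7}\le n^{-\eps/14}.
$$
By Parseval's identity, the term $e^{-pt_2/7}$ contributes at most $2^{\delta pt_*}e^{-pt_2/7}\le n^{-3}$ to the sum in \eqref{truncated}.

\medskip\noindent\textbf{Removing the truncation from the remaining terms.}
Choose $T_0\subseteq[j-1]$ by including each element independently with probability $\rho$. Let $T$ be the group of those $\ell$ whose variable set, or its complement in $[j-1]$, is contained in $T_0$. Then
$$
\Pr(\ell\in T)\ge\rho^{L(\ell)},\qquad \E|T|\le4e^{\rho n}.
$$
Let a subscript $T$ denote Fourier projection onto $T$. This is a conditional expectation, so it preserves positivity and mass. The remaining part of the sum in \eqref{truncated} is at most $\E\|\lambda^0_T-1\|_2^2$.

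Since $\lambda_T=\lambda_T^0+\kappa_T$ with both summands non-negative, we have pointwise
$$
(\lambda_T^0-1)^2\le2(\lambda_T-1)^2+2\kappa_T.
$$
Indeed, this is immediate when $\lambda^0_T\ge1$, and otherwise $1-\lambda_T^0\le|1-\lambda_T|+\min\{\kappa_T,1\}$.

The past at time $t_1$ is determined by the restrictions of the steps to $[j-1]$. Jensen's inequality and \eqref{fourier} therefore give
$$
\E\|\lambda^0_T-1\|_2^2\le2q_j+2\,\E\sum_{\ell\in T\setminus\{0\}}e^{-\theta t_1(1-\beta(\ell))}.
$$

\medskip\noindent\textbf{Summing the characters.}
Fix $\eta>0$ sufficiently small in terms of $\eps$. If $1\le L=L(\ell)\le\eta/p$, Lemma~\ref{bias} gives
$$
1-\beta(\ell)\ge(2-O(\eta))\frac{k-1}nL.
$$
As $p\frac{k-1}nt_\cc=\frac12\ln n$, it follows that
$$
\theta t_1(1-\beta(\ell))\ge2(1+\eps)(1-1/r)L\ln n.
$$
There are at most $4n^L$ functions with a given $L$. Together they contribute $O(n^{1-2(1+\eps)(1-1/r)})$.

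Any other non-zero $\ell$ either has $L(\ell)>\eta/p$ or is the constant $1$. Here we use the omission of $x_1x_{n-1}$, which excludes the functions involving $n-2$ variables. For these $\ell$ we have $1-\beta(\ell)\ge\eta/6$. They contribute at most $4\exp(\rho n-\eta pt_1/7)\le n^{-3}$, since $pt_*=\Omega(n/\log n)$. This proves \eqref{goal}, and $\eps$ was arbitrary.
\end{proof}

\section{Orientations of arbitrary graphs}\label{s:gen}

We use the Gram representation and the spectral gap from \cite{Ai}. After $T$ steps, the state of the walk on $F$ is the restriction $Q(M)$ of $M^\top M$ to the edges of $F$, where $M\in\F_2^{T\times n}$ is uniform and $n=|V(F)|$. Every non-trivial eigenvalue is an eigenvalue of a non-trivial character for $K_n$, and so has modulus at most $1/2$.

The map $Q$ is invariant under left multiplication by $\mathcal O=\{O\in\F_2^{T\times T}:O^\top O=I\}$. We average over this group. The argument is related in spirit to the sharp thresholds for properties of subspaces in \cite{Rossman}.

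\begin{lemma}\label{orbit}
The group $\mathcal O$ preserves parity, and is transitive on the vectors of each parity other than $0$ and $\mathbf1$.
\end{lemma}

\begin{proof}
The parity of $v$ is $v\cdot v$. For even $u$, the map $x\mapsto x+(x\cdot u)u$ lies in $\mathcal O$. Thus vectors $v,w$ of the same parity $e$ lie in one orbit whenever $v\cdot w=1+e$.

Given distinct $v,v'\notin\{0,\mathbf1\}$ of parity $e$, seek $w$ with $w\cdot\mathbf1=e$ and $w\cdot v=w\cdot v'=1+e$. These equations are consistent unless $v+v'=\mathbf1$ and $e=1$. In that case $v\cdot v'=0=1+e$ already.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume $t\ge1$ and $c\ge3$: the claim is trivial for $c\le2$, and for $t=0$ it follows from the $L^2$ bound. Put $T=t+c$. Let $\mu_t$ be the law at time $t$, and let $\pi$ be uniform. The measure $\nu=\min\{\mu_t,\pi\}$ has mass $\alpha=1-d_F(t)$.

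Let $\varphi(M)\in[0,1]$ be the value of $\nu/\mu_t$ at the state produced by the first $t$ rows of $M$. Let $\bar\varphi(M)$ be the average of $\varphi(OM)$ over $O\in\mathcal O$. Both functions have mean $\alpha$. Regarded as densities, both push forward under $Q$ to $\nu*\mu_c$.

The Fourier transform of $\varphi$ is supported on matrices whose last $c$ rows vanish. That of $\bar\varphi$ is obtained by averaging over $\mathcal O$-orbits. Apply Lemma~\ref{orbit} to a non-zero column of such a matrix. It shows that the fraction of its orbit with vanishing last $c$ rows is at most $2^{t-1}/(2^{T-1}-2)\le2^{1-c}$. Cauchy--Schwarz on each orbit gives
$$
\|\bar\varphi-\alpha\|_2^2\le2^{1-c}\|\varphi\|_2^2\le2^{1-c}\alpha.
$$
So the total-variation distance between $\mu_T$ and $(\nu/\alpha)*\mu_c$ is at most $\frac12\sqrt{2^{1-c}/\alpha}$.

The density of $\nu/\alpha$ is at most $1/\alpha$. By the eigenvalue bound, $(\nu/\alpha)*\mu_c$ is within $\frac12\,2^{-c}/\sqrt\alpha$ of $\pi$. Adding the two estimates proves the inequality. For the window, take $t=t_{\mix}(1-\eps)$ and $c=\lceil3\log(1/\eps)+2\rceil$.
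\end{proof}

\section{Discussion and open problems}\label{s:open}

Theorem~\ref{main} settles the restricted walk to first order for all sublinear $k$. Theorem~\ref{general} shows that bounded-window cutoff for the unrestricted walk needs no assumption on the graph beyond a diverging mixing time. The following questions remain.

\begin{enumerate}[leftmargin=1.8em,label=(\arabic*)]
\item \textbf{Sets of linear size.}
Our proof does not cover $k\sim pn$ with $p\in(0,1/2]$ fixed, because naming a small block then costs a positive proportion of the entropy of a step. The inversion-ball bound of \cite{Ai} supplies a third lower bound, $(1-o(1))n$. We conjecture cutoff at $\max\{n,t_\ee\}$. This would give a second phase transition at $p\approx0.11$, where the binary entropy of $p$ equals $1/2$.

\item \textbf{The window.}
We have not determined the width or the profile of the transition in Theorem~\ref{main}. It would be interesting to know whether the window is as small as $t_\ee^{1/2+o(1)}$ well inside the entropic phase.

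\item \textbf{The cutoff location for general graphs.}
Theorem~\ref{general} does not locate the mixing time. Which parameter of $F$ determines it up to a factor $1+o(1)$?
\end{enumerate}

\end{document}
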